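\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{RG-flows and Tadpoles on Calabi--Yau Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the correspondence between $\beta$-functions and NS-NS tadpoles from ${\cal N}=2$ sectors of flat orientifolds to ${\cal N}=1$ theories on D3-branes at Calabi--Yau cones, toric or not, that admit a non-commutative crepant resolution. We first derive an identity that relates the open string spectrum to the closed string sources. It shows that the NSVZ $\beta$-function of the regular branes equals the dilaton tadpole of the D7-branes and O7-planes. In oriented theories without flavours, it also shows that the $\beta$-functions of the fractional branes equal the tadpoles of the $B$-field. Suitable combinations of gauge and superpotential couplings obey these relations to all loops and at finite $N$. We work out several examples and close with the AdS description.
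\end{abstract}

\section{Introduction}

The exchange of a closed string between two branes is also a loop of open strings. Long-range supergravity fields therefore carry information on quantum effects in the gauge theory.

For R-R fields this information is topological: tadpoles are gauge anomalies \cite{anom}. The NS-NS case is more delicate. Bianchi and Morales \cite{bm} showed that the one-loop $\beta$-function on D3-brane probes of a flat orientifold is a combination of NS-NS tadpoles, provided that every contributing sector preserves ${\cal N}=2$ supersymmetry. The reason is that massive string states then cancel. They expected the agreement to survive higher loops in their ${\cal N}=1$ examples, at the first subleading order in $1/N$, and left this open.

In flat space the correspondence was developed further in \cite{dlmp}. Genuine ${\cal N}=1$ sectors can spoil it for individual gauge factors \cite{abd,cp}. On curved cones its one-loop form is false. At the conifold the one-loop coefficient is $3N_0-2N_1$, whereas supergravity gives $3(N_0-N_1)$. The latter is the NSVZ coefficient at the interacting fixed point \cite{kn,ks}.

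This modified agreement has been verified family by family: for ADE orbifolds \cite{bgl}, del Pezzo cones \cite{fhhw}, the $Y^{p,q}$ cones \cite{hek} and an orbifold of the conifold \cite{abbcc}. For toric cones with smooth link it can also be reached by combining \cite{hek} with the anomaly matching of \cite{bpt}. The running dilaton of flavour branes has been matched with field theory in specific quivers \cite{ouyang,frv}, and smeared flavour solutions exist on any cone \cite{bccnr}. For orientifolds, general results concern orbifolds \cite{bimr} and the R-R charges of toric models \cite{dimers,iky}. We know of no derivation that covers general cones, or O7-planes on them.

Here we give one, under two standard assumptions on the quiver stated in Section 2. Let $Y$ be the link of the cone, $d_a$ the ranks of a regular D3-brane, and $b_a$ the NSVZ coefficient of node $a$. Set $\hat b_a=2b_a$ at orthogonal and symplectic nodes and $\hat b_a=b_a$ at the others. For any anomaly-free system of fractional branes, conical D7-branes and O3/O7-planes we show that
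\be
\sum_a d_a\hat b_a=-\cT,\qquad
\cT=\frac{\pi}{2}\,\frac{\Vol(D7)+8\Vol(O7^+)-8\Vol(O7^-)}{\Vol(Y)} .
\label{main1}
\ee
Volumes are those of the links in the covering space, and $\cT$ is the dilaton tadpole. For oriented theories without flavours, with ranks $N_a$, and for any anomaly-free vector $m_a$, we show that
\be
\sum_a m_a b_a=2\pi\,\langle\Pi_m,\Pi_N\rangle .
\label{main2}
\ee
Here $\Pi_m$ and $\Pi_N$ are the two-cycles wrapped by the fractional branes, and the bracket is the Hodge metric. The right-hand side is the tadpole of the $B$-field, twisted sectors included. We then turn both formulas into all-loop RG equations. This answers the question of \cite{bm} and determines the correction at the next order.

The main tool is the matrix Hilbert series of the quiver \cite{ginz,bock}. Eager \cite{eager} expanded its inverse, recognized the anomalies and the NSVZ coefficients in the first two terms, and related the leading pole to the central charge $a$. We add the flavour and crosscap characters, and we evaluate the subleading poles geometrically.

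Section 2 computes the logarithms in the two channels and proves that they agree. Section 3 treats examples, including those of \cite{bm}. Section 4 discusses the AdS description and what remains open.

\section{Open and closed string channels on a cone}

Let $X=\mathrm{Spec}\,R$ be a three-dimensional Calabi--Yau cone with metric $dr^2+r^2ds_Y^2$. The link $Y$ may contain circles of ADE singularities. We write $\xi$ for its Reeb vector and $\eta$ for its contact form. The Reeb vector grades $R$ by a weight $\Delta$, the exponent of $r$. The holomorphic three-form has weight 3.

Branes at the tip are described by a quiver with nodes $a$, arrows $x$ of weight $0<\Delta_x<3$, and a superpotential $W$ of weight 3. Paths are composed from left to right, $e_a$ is the trivial path at $a$, and $A$ is the path algebra modulo the F-terms. We make two assumptions.

\begin{itemize}
\item[(i)] $A$ is 3-Calabi--Yau. We use this in the following form \cite{ginz}. For each arrow $x$ add an opposite arrow $\bar x$ of degree $-1$ and weight $3-\Delta_x$. For each node add a loop $t_a$ of degree $-2$ and weight 3. The free path algebra $\mathcal D$ on $x,\bar x,t_a$, with differential
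\[
d\bar x=\partial_xW,\qquad dt_a=e_a\sum_x[x,\bar x]\,e_a ,
\]
has cohomology $A$, concentrated in degree zero.
\item[(ii)] $A$ is a non-commutative crepant resolution \cite{vdb}. That is, $e_aAe_c=\mathrm{Hom}_R(M_a,M_c)$ for graded reflexive modules $M_a$ of rank $d_a$, with $M_0=R$, and $A$ is Cohen--Macaulay and of finite global dimension.
\end{itemize}
These hold for $\mathbb C^3/\Gamma$ with any finite $\Gamma\subset SU(3)$, for all toric cones \cite{broom}, for del Pezzo cones \cite{vdb}, and for many other non-toric cones.

For (\ref{main1}) a weaker form of (ii) is enough. We only need $A$ to be finite and torsion-free over its centre $R$, with fibre $\mathrm{End}(S_p)$, $S_p=\oplus_a\mathbb C^{d_a}$, at the generic point $p$ of every divisor. The space $S_p$ describes a regular D3-brane at $p$. This weaker form allows discrete torsion.

The gauge group is $\prod SU(N_a)$. Flavours are quarks $\tilde q_i,q_j$ of weights $\tilde\Delta_i,\Delta_j$, attached to nodes $a(i),a(j)$, with a superpotential of weight 3,
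\be
W_f=\sum_{ij}\tilde q_if_{ij}q_j,\qquad f_{ij}\in e_{a(i)}Ae_{a(j)} .
\ee
We take the mass matrix $f(p)$ seen by a regular brane to be square and generically invertible. The D7-branes wrap the divisor $\det f(p)=0$, counted with multiplicity.

An O3/O7 projection is a weight-preserving anti-automorphism $*$ of the path algebra, linear on the arrows (compare \cite{dimers,young}). It satisfies
\be
e_a^*=e_{a'},\qquad W^*=W,\qquad x^{**}=\epsilon_a\epsilon_c\,x\quad\text{for } x:a\to c,
\ee
with signs $\epsilon_a=\epsilon_{a'}$. It induces a non-trivial involution $\sigma$ of $X$, and it exchanges the $q$'s at $a$ with the $\tilde q$'s at $a'$.

The Chan--Paton spaces $V_a$ and $V_{a'}$ are paired by a form with $(u,v)=\epsilon_a(v,u)$, and the fields obey $(ux,v)=(u,vx^*)$. A node $a=a'$ thus carries $SO(N_a)$ for $\epsilon_a=1$ and $Sp(N_a)$ for $\epsilon_a=-1$. On paths from $a$ to $a'$ the map $\Omega=\epsilon_a*$ is an involution. We choose the arrows $a\to a'$ so that $\Omega x=\tau_xx$. They give symmetric tensors for $\tau_x=1$ and antisymmetric tensors for $\tau_x=-1$.

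Let $p$ be a generic point of a divisor $O$ fixed by $\sigma$. There $*$ acts on $\mathrm{End}(S_p)$ as the adjoint with respect to a form on $S_p$. This form is unique up to scale, and it obeys
\be
(u,v)=\epsilon_O\,\epsilon_a\,(v,u),\qquad \epsilon_O=\pm1,
\label{localform}
\ee
for $u$ at node $a$. A stack of $k$ branes at $p$ has $V=S_p\otimes\mathbb C^k$, so the form on $\mathbb C^k$ has symmetry $\epsilon_O$. Its gauge group is orthogonal for $\epsilon_O=1$ and symplectic for $\epsilon_O=-1$. Hence $O$ is an $O7^+$ or an $O7^-$ plane respectively.

\subsection{The two logarithms}

On the open string side we use the NSVZ equation \cite{nsvz,ahm},
\be
u_a\equiv\frac{8\pi^2}{g_a^2}+I_a(\mathrm{adj})\ln g_a^2,\qquad
\frac{du_a}{d\ln\mu}=b_a=3I_a(\mathrm{adj})-\sum_\Phi I_a(\Phi)(3-2\Delta_\Phi).
\label{nsvz}
\ee
The sum runs over chiral multiplets, $\Delta_\Phi=1+\gamma_\Phi/2$, and the index $I_a$ equals $1/2$ for the $N_a$-dimensional representation. For $\Delta_\Phi=1$, $-b_a$ is the one-loop coefficient $\beta_N$ of \cite{bm}. Until Section 2.4 we take the $\Delta_\Phi$ to be the weights introduced above.

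The 3-3 strings, the 3-7 strings and the M\"obius projection are encoded in
\begin{align}
K_{ac}(s)&=2\delta_{ac}\sinh\tfrac{3s}{2}-\sum_{x:a\to c}e^{s(\frac32-\Delta_x)}+\sum_{x:c\to a}e^{-s(\frac32-\Delta_x)},\nonumber\\
J_a(s)&=-\sum_{a(j)=a}e^{s(\frac32-\Delta_j)}+\sum_{a(i)=a}e^{-s(\frac32-\tilde\Delta_i)},\\
L_a(s)&=2\epsilon_a\delta_{aa'}\sinh\tfrac{3s}{2}+\sum_{x:a\to a'}\tau_x e^{s(\frac32-\Delta_x)}-\sum_{x:a'\to a}\tau_x e^{-s(\frac32-\Delta_x)},\nonumber
\end{align}
with $L=0$ in oriented theories. Their combination has the expansion
\be
Z_a(s)\equiv\sum_cK_{ac}(s)N_c+J_a(s)-4L_a(s/2)=\mathcal A_a+s\,\hat b_a+O(s^2),
\label{Z}
\ee
where $\mathcal A_a$ is the cubic anomaly.

Indeed, $KN+J$ gives the anomaly and (\ref{nsvz}) for the oriented parent theory. The projection changes these only through the fields that it maps to themselves. At a node $a=a'$ the vector multiplet has index $(N_a-2\epsilon_a)/2$, which shifts $\hat b_a$ by $-6\epsilon_a$. A tensor has index $(N_a+2\tau_x)/2$ and anomaly $\pm(N_a+4\tau_x)$. It shifts $\hat b_a$ by $-\tau_x(3-2\Delta_x)$ if $a\ne a'$. If $a=a'$ the shift is twice as large, and the loop appears in both sums in $L_a$. These shifts are the first two Taylor coefficients of $-4L_a(s/2)$. From now on we impose the R-R tadpole conditions $\mathcal A_a=0$ at all nodes.

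On the closed string side, as in \cite{bm}, the logarithm comes from the exchange of massless fields sourced by disks and crosscaps. In the covering space an $O7^\pm$ plane has $\pm8$ times the tension of a D7-brane. To first order in the sources the dilaton therefore obeys
\be
\nabla_X^2e^{-\phi}=-\delta_{D7}-8\sum_O\epsilon_O\,\delta_O .
\label{dilaton}
\ee
The sources scale as $r^{-2}$, and $\nabla^2_X\ln r=4/r^2$. Integrating over $Y$ fixes the coefficient of the logarithm:
\be
2\pi e^{-\phi}=-\cT\ln r+(\text{a function on }Y),
\label{dilsol}
\ee
with $\cT$ as in (\ref{main1}). A regular brane has $8\pi^2/g^2=2\pi e^{-\phi}$. In the quiver its $U(1)$ is embedded with multiplicity $d_a$ in each node of the parent theory. In an orientifold the brane and its image together give multiplicity $2d_a$ in each physical gauge factor. In both cases the coefficient to be compared with $-\cT$ is $d\cdot\hat b$.

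Fractional branes also source the $B$-field. Let $\tilde Y$ be the link with its ADE circles resolved. Classes in $H^2(\tilde Y)$ are represented by primitive $(1,1)$-forms transverse to $\xi$. These include the forms localized on vanishing cycles, which are the twisted ${\cal N}=2$ sectors. All of them are transversally anti-self-dual, so their kinetic metric is
\be
\langle\omega,\omega'\rangle=\int\omega\wedge*\omega'=-\int_{\tilde Y}\eta\wedge\omega\wedge\omega' .
\label{hodge}
\ee
We use the same bracket for the dual metric on $H_2(\tilde Y)$.

A configuration with ranks $N_a$ carries the D5 charge of a cycle $\Pi_N$ if
\be
N_a=N_0d_a+\int_{\Pi_N}c_1(M_a).
\label{charge}
\ee
We will see that every anomaly-free vector is of this form, for a unique real class $\Pi_N$. Measure $B$ in units of $4\pi^2\alpha'$ and place the source at a small radius $r_0$. Since $(4\pi^2\alpha')^2/2\kappa_{10}^2$ equals the D3 tension $T_3$, the energy of the harmonic modes is
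\be
T_3\left[\frac1{2g_s}\int r\,dr\,\langle\partial_rB,\partial_rB\rangle+\int_{\Pi_N}B(r_0)\right].
\ee
These modes propagate in effectively two dimensions. For $r>r_0$ and every $\omega$, the equation of motion gives
\be
\langle r\partial_rB,\omega\rangle=g_s\int_{\Pi_N}\omega .
\label{Bsol}
\ee
A probe with ranks $m_a$ has $8\pi^2/g^2=(2\pi/g_s)(m_0+\int_{\Pi_m}B)$. Its slope in $\ln r$ is thus $2\pi\langle\Pi_m,\Pi_N\rangle$, the right-hand side of (\ref{main2}).

\subsection{An identity between characters}

Let $\mathcal F$ be the cokernel of $f:\oplus_iAe_{a(i)}\to\oplus_jAe_{a(j)}$. We give the generators of the two free modules the weights $\frac32-\tilde\Delta_i$ and $\Delta_j-\frac32$, so that $f$ preserves the weight. Define
\be
G_{ac}=\Tr_{e_aAe_c}\,e^{-s(\Delta+\frac32)},\quad
F_a=\Tr_{e_a\mathcal F}\,e^{-s(\Delta+\frac32)},\quad
C_a=\Tr_{e_aAe_{a'}}\,\Omega\,e^{-s(\Delta+\frac32)} .
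\ee
These count holomorphic sections over the cone, over the D7-branes, and with a crosscap inserted. They satisfy
\be
K(s)G(s)=1,\qquad K(s)F(s)=-J(s),\qquad K(2s)C(s)=L(s).
\label{three}
\ee

The first relation is the formula of \cite{ginz,bock}. By (i), traces on $A$ are supertraces on $\mathcal D$. Splitting off the first letter $g$ of a word, of degree $|g|$, gives
\be
G_{ac}=e^{-\frac{3s}2}\delta_{ac}+\sum_{g:a\to a_1}(-1)^{|g|}e^{-s\Delta_g}\,G_{a_1c}.
\ee
This is the first relation, because
\be
\delta_{ac}-\sum_{g:a\to c}(-1)^{|g|}e^{-s\Delta_g}=e^{-\frac{3s}2}K_{ac}(s).
\label{letters}
\ee

For the second relation, note that $f$ is injective, since it is generically invertible and $A$ is torsion-free. The character of its cokernel is therefore $F=-GJ$.

For the third, extend $*$ to $\mathcal D$ by the rule $(yy')^*=(-1)^{|y||y'|}y'^*y^*$. Let it act on the $\bar x$ by the contragredient of its action on the $x$, and set $t_a^*=-t_{a'}$. The invariance of $W$ shows that $*$ commutes with $d$ on the $\bar x$. It also commutes with $d$ on the $t_a$, because $\sum_x[x,\bar x]$ is odd under $*$. Hence $C_a$ is a supertrace on $e_a\mathcal De_{a'}$.

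The empty word contributes $\epsilon_a\delta_{aa'}$. A single letter contributes its $\Omega$-eigenvalue $\tau_g$, where $\tau_{\bar x}=\tau_x$ and $\tau_{t_a}=-\epsilon_a$. A longer word contributes only if its last letter is the image of its first. For $g:a\to c$ and $y\in e_c\mathcal De_{c'}$ one has
\be
\Omega(g\,y\,g^*)=(-1)^{|g|}\epsilon_a\,g^{**}y^*g^*=(-1)^{|g|}\,g\,\Omega(y)\,g^* .
\ee
Adding the three kinds of terms gives
\be
C_a=e^{-\frac{3s}2}\Big[\epsilon_a\delta_{aa'}+\sum_{g:a\to a'}(-1)^{|g|}\tau_ge^{-s\Delta_g}\Big]
+\sum_{g:a\to c}(-1)^{|g|}e^{-2s\Delta_g}\,C_c .
\ee
The bracket equals $e^{-3s/2}L_a(s)$. Using (\ref{letters}) with $s$ replaced by $2s$, we obtain the third relation.

Multiplying (\ref{Z}) by $G$ and using (\ref{three}) now gives
\be
\boxed{\ \sum_cG_{ac}(s)\,Z_c(s)=N_a-F_a(s)-4\,C_a(s/2).\ }
\label{master}
\ee
On the left, $Z$ contains only the massless open string spectrum. On the right are the sources of closed strings. The relative factor of two in the argument of $C$ is the one familiar from the M\"obius strip.

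\subsection{Poles and tadpoles}

We use the standard relation between characters and volumes \cite{msy,cs}. Consider a finitely generated graded $R$-module whose support has dimension $k$, with top-dimensional components $D$ of generic length $l_D$. Its character behaves as
\be
\frac{(k-1)!}{2\pi^ks^k}\sum_Dl_D\,\Vol(D)+O(s^{1-k}),
\ee
where $\Vol(D)$ is the volume of the link of $D$.

The module $e_aAe_c$ has rank $d_ad_c$. The length of $e_a\mathcal F$ along a divisor is $d_a$ times the order of vanishing of $\det f$. Therefore
\be
G_{ac}=\frac{\Vol(Y)}{\pi^3s^3}\,d_ad_c+O(s^{-2}),\qquad
F_a=\frac{\Vol(D7)}{2\pi^2s^2}\,d_a+O(s^{-1}).
\label{poles}
\ee

To treat the crosscap, set $E=e_aAe_{a'}$ and pick a non-zero homogeneous $z\in R$ that is odd under $\sigma$. Multiplication by $z$ is injective on $E$ and anticommutes with $\Omega$. Hence $(1+e^{-s\Delta_z})C_a$ is the same trace taken on $E/zE$, a module supported on divisors. Modules of dimension at most one contribute $O(1/s)$. Up to such modules, $E/zE$ splits according to the $\sigma$-orbits of the components of its support. There are three cases.

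A pair of components exchanged by $\sigma$ contributes zero to the trace.

If a component is invariant but not pointwise fixed, some odd function does not vanish identically on it. Multiplication by this function has kernel and cokernel of dimension at most one. The argument just used then bounds the trace by $O(1/s)$.

If a component $O$ is pointwise fixed, the normal coordinate at its generic point is odd, and $z$ vanishes there to odd order. Successive powers of the normal coordinate contribute with alternating signs. What remains is the character of $O$ times the trace of $\Omega$ on the generic fibre of $E$. The map $y\mapsto(uy,v)$ identifies this fibre with the bilinear forms on $\mathbb C^{d_a}$. By (\ref{localform}), $\Omega$ acts on them as $\epsilon_O$ times transposition, and so has trace $\epsilon_Od_a$.

Altogether,
\be
C_a(s)=\frac{d_a}{2}\sum_O\epsilon_O\frac{\Vol(O)}{2\pi^2s^2}+O(s^{-1}).
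\label{Cpole}
\ee
Since $Z=s\hat b+O(s^2)$, the double pole of (\ref{master}) reads
\be
\frac{\Vol(Y)}{\pi^3}\,d\cdot\hat b=-\frac1{2\pi^2}\Big[\Vol(D7)+8\sum_O\epsilon_O\Vol(O)\Big].
\ee
This proves (\ref{main1}). The factor 8 has come out of the field content alone, and it agrees with the tension of the O7-plane used in (\ref{dilaton}).

For the fractional branes we need two more poles of $G$, and we now use (ii) in full. Suppose first that the Reeb orbits close, so that all weights can be taken in $\kappa\mathbb Z$ for some $\kappa>0$. Resolve the ADE singularities of $X\setminus\{0\}$. By the McKay correspondence \cite{kv}, the $M_a$ lift to vector bundles with the same homomorphisms and no higher direct images.

The quotient of the resolved space by $\mathbb C^*$ is a compact orbifold surface $\mathcal V$. It carries a line bundle $\mathcal O(1)$ of class $\ell=\kappa\,d\eta/2\pi$, and its canonical class is $-3\ell/\kappa$. For large $k$, the part of $e_aAe_c$ of weight $\kappa k$ has dimension $\chi(\mathcal V,M_a^\vee\otimes M_c(k))$.

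Kawasaki's formula \cite{kawa} expresses this number as the usual Riemann--Roch integral plus terms from non-trivial isotropy elements. Such elements act non-trivially on $\mathcal O(1)$. Their terms are therefore polynomials in $k$ times the $k$-th power of a root of unity different from 1, and they produce no pole at $s=0$. The polar part of $G_{ac}$ is thus
\be
\int_0^\infty\frac{dy}{\kappa}\,e^{-sy}\int_{\mathcal V}\mathrm{ch}(M_a^\vee)\,\mathrm{ch}(M_c)\,e^{y\ell/\kappa}\hat A(\mathcal V),\qquad y=\Delta+\tfrac32 .
\label{RR}
\ee

We may shift the grading of each $M_a$, $a\neq0$, by a real constant $\delta_a$. This mixes the weights with the $U(1)$'s of the nodes. It conjugates $K$ and $G$ by a diagonal matrix, and it multiplies $\mathrm{ch}(M_a)$ by an exponential of $\ell$. With $\chi=K(0)$, it changes $K'_{ac}(0)$ by $(\delta_a-\delta_c)\chi_{ac}$. The left-hand side of (\ref{main2}) is unaffected, because $\chi$ is antisymmetric and annihilates both $m$ and $N$.

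We choose the shifts so that $\omega_a=c_1(M_a)$ is primitive, $\omega_a\cdot\ell=0$. The double pole in (\ref{RR}) then vanishes. The generic Reeb orbit has length $2\pi/\kappa$, so $\kappa^{-1}\int_{\mathcal V}=(2\pi)^{-1}\int_{\tilde Y}\eta\wedge{}$. Using (\ref{hodge}) we find
\be
G_{ac}=\frac{\Vol(Y)}{\pi^3s^3}\,d_ad_c+\frac1s\left[\frac{\langle\omega_a,\omega_c\rangle}{2\pi}+d_a\rho_c+\rho_ad_c\right]+O(1).
\label{Gexp}
\ee
Here $\rho_a=\kappa^{-1}\int_{\mathcal V}(\mathrm{ch}_2(M_a)+\frac12d_a\hat A_2)$, where $\hat A_2$ is the four-form part of $\hat A$.

The Laurent coefficients of $G$ and the integrals over $\tilde Y$ are continuous in $\xi$, and Reeb vectors with closed orbits are dense. Hence (\ref{Gexp}) holds for irregular links too.

The $\omega_a$ span $H^2(\tilde Y)$. Indeed, $H^1(\mathcal O)=H^2(\mathcal O)=0$ on $\mathcal V$, so the second cohomology is spanned by line bundles. Since $A$ has finite global dimension, every line bundle on the resolved space is a combination of the $M_a$ in K-theory. It follows that (\ref{charge}) has at most one solution $\Pi_N$.

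By (\ref{Gexp}) and (\ref{main1}), the constant term of (\ref{master}) is
\be
\frac1{2\pi}\Big\langle\omega_a,\sum_c\hat b_c\,\omega_c\Big\rangle-\cT\rho_a+\mathrm{const}\cdot d_a=\big[N_a-F_a(s)-4C_a(s/2)\big]_{s^0}.
\label{const}
\ee
In an oriented theory without flavours, $F=C=\cT=0$. The constant then equals $N_0$, because $\omega_0=0$ and $d_0=1$. So (\ref{charge}) holds, with $2\pi\Pi_N$ dual to $\sum_cb_c\,\omega_c$. Comparing with (\ref{Bsol}), we obtain
\be
\frac{2\pi}{g_s}\,r\partial_rB=\sum_c b_c\,\omega_c .
\label{gradient}
\ee
Finally, apply (\ref{charge}) to a second anomaly-free vector $m$ and use $d\cdot b=0$:
\be
\sum_am_ab_a=\int_{\Pi_m}\sum_cb_c\,\omega_c=2\pi\langle\Pi_m,\Pi_N\rangle .
\ee
This proves (\ref{main2}).

We conclude that the NSVZ coefficients are the NS-NS tadpoles, whether or not the spectrum splits into ${\cal N}=2$ sectors. By (\ref{gradient}), they are the components of the radial gradient of $B$ along the classes $c_1(M_a)$. As a by-product, $K'(0)$ is positive definite on anomaly-free vectors modulo $d$. In \cite{eager} this positivity was inferred from general properties of superconformal theories. Here it follows from the geometry.

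\subsection{Higher loops}

Away from a fixed point, the dimensions $\Delta_\Phi(\mu)$ do not give weight 3 to the superpotential. This can be compensated by including the superpotential couplings in the running quantity, an idea that goes back to \cite{ls,strassler}. In this subsection we work in a scheme where (\ref{nsvz}) holds, and we assume that the anomalous dimensions are diagonal.

Let $h_\alpha$ be the dimensionless physical couplings of the monomials of $W+W_f$ in the gauge-charged multiplets. Let $\Delta_\alpha$ be the sum of the dimensions in the monomial $\alpha$. The non-renormalization theorem gives
\be
\frac{d\ln|h_\alpha|}{d\ln\mu}=\Delta_\alpha-3 .
\ee
Let $\mathcal W$ be the affine space of assignments with $\Delta_\alpha=3$ for all $\alpha$. Each such assignment grades $R$, and so defines a vector $\xi$.

The proof of (\ref{main1}) did not use the Einstein condition on $Y$. It therefore applies on an open subset of $\mathcal W$, with the volumes computed in a Sasaki metric of Reeb vector $\xi$. The left-hand side of (\ref{main1}) is affine in the weights. Hence $\cT(\xi)$ is affine, and the identity extends to all of $\mathcal W$.

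Choose an affine projection $P$ onto $\mathcal W$. The affine function $d\cdot\hat b(P\Delta)-d\cdot\hat b(\Delta)$ vanishes on $\mathcal W$. It thus equals $\sum_\alpha\nu_\alpha(\Delta_\alpha-3)$ for some constants $\nu_\alpha$. Defining $\hat u_a$ in the same way as $\hat b_a$, we obtain
\be
\frac{d}{d\ln\mu}\Big[\sum_ad_a\hat u_a+\sum_\alpha\nu_\alpha\ln|h_\alpha|\Big]=-\cT\big(\xi(\mu)\big),
\label{exact}
\ee
where $\xi(\mu)$ is the Reeb vector of $P\Delta(\mu)$. This holds to all loops and at finite $N$. The same argument applies to (\ref{main2}), with $\sum_am_au_a$ on the left and $2\pi\langle\Pi_m,\Pi_N\rangle$, evaluated at $\xi(\mu)$, on the right.

Higher loops can thus enter the right-hand side only by moving the Reeb vector. Two consequences follow.

First, if $\cT$ does not depend on $\xi$, the right-hand side of (\ref{exact}) is an exact constant. This is automatic when the couplings preserve no continuous mesonic flavour symmetry.

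Second, take $N$ regular branes, with $N$ large and the numbers of all other branes fixed. We can choose $P$ so that $\xi(\mu)$ depends only on the dimensions of the arrows. On the planar conformal manifold these give the Sasaki--Einstein Reeb vector \cite{msy,eager}. Along any flow that stays within $O(1/N)$ of that manifold, the right-hand side of (\ref{exact}) is therefore the tadpole on the Sasaki--Einstein link, up to $O(1/N)$. This is true at every order in the 't~Hooft coupling, and it is the precise form of the agreement anticipated in \cite{bm}. The terms in $\ln|h_\alpha|$ cannot be dropped in general, because the $\nu_\alpha$ can be of order $N$.

\section{D3-branes probing oriented and unoriented cones}

We now compute the two sides separately in several cases. For the zero locus of a function of weight $\Delta$, the quantity $\frac\pi2\Vol(D)/\Vol(Y)$ equals $\Delta$. This follows by comparing the characters of $R$ and of its quotient by that function.

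\subsection{Fractional branes at generalized conifolds}

Consider the cones \cite{gns}
\be
z_1z_2=\prod_{i=1}^k(z_3-\zeta_iz_4),
\label{gc}
\ee
with distinct $\zeta_i$. They are non-toric for $k\geq3$. The weights are $3k/4$ for $z_{1,2}$ and $3/2$ for $z_{3,4}$. The quiver is a cycle of $k$ nodes with $d_a=1$. Neighbours are joined in both directions by arrows of weight $3/4$. The adjoint fields have weight $3/2$ and drop out of (\ref{nsvz}). Hence
\be
b_a=\tfrac32\,(2N_a-N_{a-1}-N_{a+1}).
\label{bgc}
\ee

On the geometric side take $\kappa=3/4$, and let $D_i$ be the divisor $z_1=z_3-\zeta_iz_4=0$. Two different $D_i$ meet at a single point with isotropy $\mathbb Z_k$, so $D_i\cdot D_j=1/k$. Moreover $\ell\cdot D_i=1/2k$ and $\sum_iD_i=k\ell$. The primitive parts are therefore $D_i-\ell$, and
\[
(D_i-\ell)\cdot(D_j-\ell)=\frac1{2k}-\frac12\delta_{ij}.
\]
With $M_a=\mathcal O(D_1+\dots+D_a)$ we get
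\be
\frac{\langle\omega_a,\omega_c\rangle}{2\pi}=\frac23\Big(\min(a,c)-\frac{ac}{k}\Big),\qquad 1\le a,c\le k-1 .
\ee
This is the inverse of $3/2$ times the Cartan matrix of $A_{k-1}$, as required by (\ref{main2}) and (\ref{bgc}). For $k=2$ we recover the coefficient $3(N_0-N_1)$ of \cite{kn,ks}.

\subsection{D3-branes probing an orientifold of the generalized conifolds}

Let $*$ fix every node, with $\epsilon_a=-1$, and exchange opposite arrows. The gauge group is $\prod Sp(N_a)$, and $\sigma$ exchanges $z_1$ and $z_2$. There is an $O7^-$ plane on $z_1-z_2=0$.

At node $a$, couple $n_a$ quarks of weight $3/4$ to the meson $z_3-\zeta_az_4$. The field content gives
\be
b_a=\tfrac32(N_a+2)-\tfrac34(N_{a-1}+N_{a+1})-\tfrac34n_a,\qquad
d\cdot\hat b=6k-\tfrac32\sum_an_a .
\ee
The geometry gives $\cT=\frac32\sum_an_a-8\cdot\frac{3k}4$, in agreement with (\ref{main1}).

For equal ranks and $n_a=4$ all the $b_a$ vanish. The D7-branes then lie on $z_1z_2=0$, which is not the O7-plane. The dilaton varies as the logarithm of $|z_1z_2|^4/|z_1-z_2|^8$. It depends on the angles, but not on $r$.

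\subsection{D3-branes in flat orientifolds}

In flat space with $\Delta=1$, each D7-brane on a hyperplane contributes 1 to $\cT$, and an $O7^-$ plane contributes $-8$. The first three examples of \cite{bm} have $d\cdot\hat b=b$, $2b$ and $2b$ respectively. Equation (\ref{main1}) then gives
\be
-b=n_A+n_B,\qquad -b=\tfrac12(n_A-8),\qquad -b=\tfrac12(n_A+\bar n_A-8),
\ee
which are the values found there.

The formula also covers models with ${\cal N}=1$ sectors. The $O7^-$ orientifold of $\mathbb C^3/\mathbb Z_3$ has gauge group $Sp(N_0)\times SU(N_1)$. It has three bifundamentals, two antisymmetric tensors and one symmetric tensor. With $n_0$ and $n_1$ quarks at the two nodes,
\be
b_0=3+\tfrac32(N_0-N_1)-\tfrac12n_0,\qquad b_1=1-\tfrac32(N_0-N_1)-\tfrac12n_1 .
\ee
So $2(b_0+b_1)=8-n_0-n_1$, and $n_0+n_1$ is the number of D7-branes in the covering space. Conformal invariance requires four D7-branes and their images, as observed in the models of \cite{bimr}.

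\subsection{The $\mathbb Z_2\times\mathbb Z_2$ orientifold to all loops}

The last example of \cite{bm} is based on \cite{bl}. It is an $Sp(N)$ theory with three antisymmetric tensors $\Phi_I$ and with $n_I$ quarks $Q_I$, where $I=A,B,C$:
\be
W+W_f=h\,\Tr\,\Phi_A\{\Phi_B,\Phi_C\}+\sum_I\lambda_I\,Q_I\Phi_IQ_I .
\ee
The $\Phi_I$ anticommute in $A$. This is a case with discrete torsion, with a single node and $d=2$. The centre is generated by $z_I=\Phi_I^2$ and $z_0=\Phi_A\Phi_B\Phi_C$, and $\sigma$ reverses $z_0$.

There are three $O7^-$ planes $D_I=\{z_I=z_0=0\}$, and the divisor of $z_I$ is $2D_I$. Since $\det\Phi_I\propto z_I$, the D7 divisor is $\sum_I2n_ID_I$. If $\Phi_I$ has weight $\xi_I$, with $\sum_I\xi_I=3$, then
\be
\cT=2\sum_I(n_I-4)\,\xi_I,\qquad d\cdot\hat b=4b .
\ee

The field theory side can be checked directly. Put $y=\sum_I\Delta_I-3$ and $y_I=\Delta_I+2\Delta_{Q_I}-3$. These are the rates of running of $\ln|h|$ and $\ln|\lambda_I|$. Let $\bar n$ and $\bar\gamma$ be the averages of $n_I$ and of the anomalous dimensions $\gamma_I$ of the $\Phi_I$. Set
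\[
\xi_I=\Delta_I-\tfrac13y=1+\tfrac12(\gamma_I-\bar\gamma).
\]
Then (\ref{nsvz}) gives
\begin{align}
b&=\tfrac32(N+2)-\tfrac12(N-2)\sum_I(3-2\Delta_I)-\tfrac12\sum_In_I(3-2\Delta_{Q_I})\nonumber\\
&=\big(N-2-\tfrac12\bar n\big)y+\tfrac12\sum_In_Iy_I-\tfrac12\sum_I(n_I-4)\,\xi_I .
\end{align}
Equation (\ref{exact}) therefore takes the form
\begin{multline}
\frac{d}{d\ln\mu}\Big[u-\big(N-2-\tfrac12\bar n\big)\ln|h|-\tfrac12\sum_In_I\ln|\lambda_I|\Big]\\
=-\tfrac12(n_A+n_B+n_C-12)-\tfrac14\sum_I(n_I-\bar n)\,\gamma_I .
\label{blexact}
\end{multline}

The first term on the right is the result of \cite{bm}. It is exact if $n_A=n_B=n_C$. Otherwise the second term is a correction of relative order $1/N$, since the $\gamma_I$ differ only through quark loops.

This correction is already present at two loops. At the orbifold values of the couplings the $|\lambda_I|$ are equal to a common $|\lambda|$. The one-loop $\gamma_I$ is then a common term plus a positive multiple of $n_I|\lambda|^2$. So the second term in (\ref{blexact}) is a negative multiple of $|\lambda|^2\sum_I(n_I-\bar n)^2$. At these couplings, the theories with $n_A+n_B+n_C=12$ and unequal $n_I$ are conformal only at one loop.

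\section{AdS description and final comments}

The closed string logarithms were computed on the unwarped cone. A large number of regular branes replaces it by
\be
ds^2=\mathcal H^{-1/2}dx_{1,3}^2+\mathcal H^{1/2}ds_X^2 ,
\ee
which becomes $AdS_5\times Y$ near the tip. The warp factor $\mathcal H$ cancels from $\sqrt{-g}\,g^{mn}$ along $X$, and from the volume element of the seven-branes. So (\ref{dilaton}) and (\ref{dilsol}) are unchanged.

Equation (\ref{Bsol}) says that $dB$ is $g_s$ times the six-dimensional Hodge dual of the R-R flux of the fractional branes. This is the condition of imaginary self-duality. It does not involve $\mathcal H$, and it solves the three-form equations in the warped background \cite{gp,gkp}. With $r\propto\mu$, equations (\ref{main1}) and (\ref{main2}) thus equate the holographic running with the field theory running, at first order in the sources. No explicit metric on $Y$ is needed.

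Our results have three limits.

First, we have not computed the full annulus amplitude on a curved cone. The closed string coefficient is defined by massless exchange, and the open string coefficient by the NSVZ equation. For the same reason, (\ref{exact}) is an exact statement about the gauge theory, with the disk and crosscap tadpoles evaluated on the running Reeb vector. It does not determine the higher-genus tadpoles or the backreacted geometry.

Second, when flavours or orientifold planes are present, (\ref{const}) still determines $\sum_c\hat b_c\,\omega_c$ from the sources. Together with (\ref{main1}), this fixes every anomaly-free combination of $\beta$-functions. We expect (\ref{const}) to be Gauss's law for the D5 charge, including the charge induced on the seven-branes. We have derived this interpretation only in the absence of flavours and orientifold planes.

Third, holomorphy was essential throughout. The argument says nothing about the non-supersymmetric models that motivated \cite{bm}, and their behaviour beyond one loop remains open.

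\end{document}
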